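# The bicritical point of the two-dimensional ±J Potts ferromagnet/spin glass is not a Nishimori point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The frustrated fixed points of the 2D $q$-state Potts model with $\pm J$ couplings are studied analytically. We prove that no finite-temperature fixed point of this model can be the Nishimori point of the Potts gauge glass when $q\ge3$, which answers a question of Jacobsen and Picco. On two-dimensional hierarchical lattices with a large scale factor $b$ we prove that a bicritical point nevertheless exists for every $q$. It has exactly two relevant eigenvalues, asymptotically $(\ln b)^2$ and $q\ln b/[2(q-1)]$, so its exponents differ from the Ising ones. On the square lattice the zero-temperature transition is shown to be exactly the same for all $q\ge4$.

---

Along the phase boundary of a frustrated two-dimensional ferromagnet, a bicritical point separates transitions driven by thermal fluctuations from those driven by frustration. In the Ising model a gauge symmetry places this point on the Nishimori line [1]. Sørensen, Gingras and Huse [2] found numerically that the $\pm J$ 3-state Potts model has a bicritical point as well, although it lacks this symmetry. Their flow diagram contains a pure fixed point $P$, a random one $S$, the bicritical point $N$ and a zero-temperature fixed point $Z$. They could not distinguish the exponents at $N$, or the critical concentration at $Z$, from those of the Ising model.

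The point $S$ is accessible by expansion in $q-2$ [3], but much less is known about $N$. It has been seen numerically on hierarchical lattices [4,5], and a candidate has been proposed within scattering theory [6]. Most later work concerns the Potts gauge glass [7–9], which does have a Nishimori line. Jacobsen and Picco [8] asked whether the critical points of the two models are identical, as they would be if the gauge symmetry emerged at large scales. The closest rigorous work is Kamphorst's construction of a mixed ferromagnetic/spin-glass fixed point for *Ising* spins on hierarchical lattices of very *high* dimension [10], which builds on Ref. [11].

Here we obtain three exact results. First, on any lattice, $N$ cannot be the Nishimori point of the gauge glass. Second, on two-dimensional hierarchical lattices with large cells we construct $N$ without any gauge symmetry, and find its location and relevant eigenvalues. Third, on the square lattice $Z$ does not depend on $q$ once $q\ge4$. The existence of $N$ on the square lattice itself is not proved here.

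The model is

$$-H/T=\sum_{\langle ij\rangle}K_{ij}\,\delta_{n_i,n_j},\qquad n_i\in\mathbb Z_q ,\tag{1}$$

with independent couplings $K_{ij}=+\beta$ with probability $x$ and $-\beta$ with probability $p=1-x$. For $q=2,3$ this is the model of Ref. [2], up to the unit of temperature. We write $[\cdot]$ for the disorder average and $Q=q-1$.

*Twisted boundaries.* Let $\gamma_{ij}=\pm1$ on the oriented bonds crossing a seam and $\gamma_{ij}=0$ elsewhere. For bond weights $w_{ij}$ define

$$Z_k=\sum_{\{n\}}\prod_{\langle ij\rangle}w_{ij}(n_i-n_j+k\gamma_{ij}),\qquad \pi_k=\frac{Z_k}{\sum_l Z_l},\qquad X_k=\ln\frac{Z_0}{Z_k}.$$

Then $X_1=\Delta F/T$ is the domain wall free energy. The seam may run along a cylinder, as in Ref. [2]. Alternatively, in the *two-terminal* geometry, the spins on two opposite sides are fixed to $0$ and the seam runs next to one of them.

A fixed point is characterized by the limiting distribution of $\pi$ for large systems. It is at finite temperature if $\Delta F/T$ stays finite and does not vanish identically.

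In the gauge glass the weights on the Nishimori line are $w_{ij}(n)=\mathcal P(n+\phi_{ij})$. The $\phi_{ij}\in\mathbb Z_q$ are independent and have the same distribution $\mathcal P>0$ that appears in the weight.

**Result 1.** *Let $q\ge3$. Use the two-terminal geometry, or any seam if $q$ is prime. Suppose that the distribution of $\pi$ has the same limit along a sequence of $\pm J$ models and along a sequence of gauge glasses on the Nishimori line. Then in this limit $\Delta F/T$ takes only the values $0$ and $+\infty$.*

Every $\pm J$ sample satisfies

$$\pi_1=\pi_2=\dots=\pi_{q-1}.\tag{2}$$

For two terminals this follows by permuting the spin values, and for prime $q$ by the substitution $n_i\to kn_i$.

For the gauge glass we use Nishimori's gauge average [1], as Merz and Chalker did for Ising disorder operators [12]. Each $Z_k$ is invariant under $\phi_{ij}\to\phi_{ij}+g_i-g_j$. Averaging over the $g_i$ at the $V$ free sites replaces the probability $\prod\mathcal P(\phi_{ij})$ by $q^{-V}Z_0(\phi)$. Hence for any function $\Phi$,

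$$[\Phi(\pi)]=\int \pi_0\,\Phi(\pi)\,d\varpi(\pi),\tag{3}$$

where $\varpi$ is the distribution of $\pi(\phi)$ under the weight $q^{-V}\sum_lZ_l(\phi)$. Since $Z_k(\phi+\gamma)=Z_{k+1}(\phi)$, the measure $\varpi$ is invariant under cyclic shifts of $\pi$, and its total mass is $q$. The simplex of possible $\pi$ is compact, so every limiting distribution also has the form (3).

Now suppose that such a limit obeys (2). Then, $\varpi$-almost everywhere, $\pi_0>0$ implies that all the other components are equal. By shift invariance the same is true of every index. If two components are positive, then all components are therefore equal, because $q\ge3$. Thus $\pi$ is either uniform or equal to $(1,0,\dots,0)$, which proves Result 1.

A common limit would have to be percolation-like, whereas at $N$ the mean of $\Delta F/T$ is found to be finite [2]. For $q=3$ the obstruction can be written as a sum rule. Shifting the indices in (3) gives, on the Nishimori line and for every system size,

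$$[(X_1-X_2)^2]=[e^{-X_2}X_1^2].\tag{4}$$

In the $\pm J$ model the left side vanishes and the right side is positive.

*Hierarchical lattice.* We next show that $N$ exists in a setting where the renormalization group is exact. The diamond lattice is generated by repeatedly replacing each bond by $b$ parallel branches of $b$ bonds each. It has dimension two, and on it the Migdal–Kadanoff recursion for the square lattice is exact [13]. Put

$$t(K)=\frac{e^K-1}{e^K+Q},\qquad \kappa(t)=\ln\frac{1+Qt}{1-t}=qt-\tfrac12q(q-2)t^2+O(t^3),$$

so that $\kappa$ is the inverse of $t$. The recursion is

$$K'=\sum_{j=1}^b\kappa(\tau_j),\qquad \tau_j=\prod_{i=1}^b t(K_{ij}),\tag{5}$$

with $b^2$ independent couplings drawn from a distribution $\rho$. We call the new distribution $R\rho$. The renormalized coupling is the two-terminal $\Delta F/T$, and the system is ferromagnetic if it tends to $+\infty$ in probability.

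We shall use the bound

$$|\kappa(\tau_j)|\le\min_i|K_{ij}|.\tag{6}$$

It holds because changing an end spin alters the weight of the adjacent bond by at most a factor $e^{|K|}$, and the order of the bonds is immaterial.

Throughout, $q$ is fixed and $\Lambda=\ln b$. The symbol $\simeq$ means that the ratio tends to one as $b\to\infty$, and constants depend only on $q$.

**Result 2.** *Let $q\ge2$ and let $b$ be sufficiently large. Then $R$ has a fixed distribution $\rho^\star$ of finite couplings that gives positive weight to negative ones. The linearized flow at $\rho^\star$, in the norm (14) below, has two simple eigenvalues*

$$b^{\lambda_1}\simeq\Lambda^2,\qquad b^{\lambda_2}\simeq\frac{q}{2(q-1)}\,\Lambda ,\tag{7}$$

*and the rest of its spectrum lies in the disc of radius $1/2$. There is a point of the $\pm J$ phase diagram, with*

$$p_N\simeq\Big(\frac{q-1}{q}\Big)^2\frac{\Lambda}{b},\qquad e^{-\beta_N}\simeq\frac{\Lambda}{q^2b},\tag{8}$$

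*that flows to $\rho^\star$. It lies on the boundary of the ferromagnetic phase.*

We first solve a two-parameter Gaussian approximation to (5), and then control the corrections.

*Gaussian flow.* Let $m_j=[t^j]$ and $A_j=b(1-m_j)$, and use the coordinates $u=(A,\alpha)=(A_2,\,A_2-A_1)$. Since $[\tau^j]=m_j^b\approx e^{-A_j}$, we compare $K'$ with a Gaussian variable $Y$ of variance $\sigma^2$ and mean $\mu=a\sigma^2$, where

$$\sigma^2=q^2b\,e^{-A},\qquad a=\frac{e^\alpha}{q}-\frac{q-2}{2q}.\tag{9}$$

With $\zeta=a^2\sigma^2/2$ we have

$$g_j\equiv b\,[1-t(Y)^j]=\frac{b\,e^{-\zeta}}{\sqrt{2\pi}\,\sigma}\,I_j,\qquad I_j=\int(1-t^j)\,e^{aK-K^2/2\sigma^2}dK .$$

The Gaussian flow is $G(u)=(g_2,\,g_2w)$, with $w=1-I_1/I_2$.

For $a$ in a compact subset of $(0,1)$, dropping $e^{-K^2/2\sigma^2}$ changes $I_j$, $\partial_aI_j$ and $\sigma\partial_\sigma I_j$ by $O(\sigma^{-2})$. What remains are Beta integrals, $I_1=\pi qQ^{a-1}/\sin\pi a$ and $I_2=I_1(qa+q-2)/Q$. Therefore

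$$w=\frac{qa-1}{qa+q-2}+O(\sigma^{-2}).$$

A fixed point of $G$ solves $g_2=A$ and $w=\alpha/A$. Take $(\zeta,a)$ as the unknowns, in the rectangle $\Lambda/2\le\zeta\le2\Lambda$, $|qa-1|\le1/2$. There $A\simeq\Lambda$ and $\alpha=O(1)$. The function $g_2-A$ has opposite signs on the two sides of constant $\zeta$, and $w-\alpha/A$ has opposite signs on the other two. By the Poincaré–Miranda theorem there is a solution $u^\star=(A^\star,\alpha^\star)$, and the two equations give

$$a=\frac1q+O(\Lambda^{-1}),\quad \alpha=\ell+o(1),\quad \zeta\simeq g_2\simeq\Lambda,\quad be^{-\zeta}=O(\Lambda^{3/2}),$$

where $\ell=\ln(q/2)$.

Let $B$ be the closed disc of radius $\Lambda^{-3/2}$ about $u^\star$. On $B$ the quantities $\zeta$ and $g_2w$ vary by $o(1)$, so these estimates persist. We have

$$d\ln g_2=-d\zeta+O(|du|),\qquad d\zeta=-\Lambda(dA-q\,d\alpha)+o(\Lambda)|du|,\qquad dw=\frac{q}{2Q}\,d\alpha+o(1)|du| .$$

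Hence, uniformly on $B$,

$$DG=\begin{pmatrix}\Lambda^2&0\\0&\Lambda\end{pmatrix}\big(M+o(1)\big),\qquad M=\begin{pmatrix}1&-q\\ \ell&\ \frac{q}{2Q}-q\ell\end{pmatrix}.\tag{10}$$

The trace is $\simeq\Lambda^2$ and the determinant is $\simeq q\Lambda^3/2Q$, which gives the values in (7).

For the $\pm J$ distribution, with $be^{-\beta}$ and $bp$ of order $\Lambda$,

$$A_1=q\,be^{-\beta}+\frac qQ\,bp,\qquad A_j=jq\,be^{-\beta}+(1-Q^{-j})\,bp\quad(j\text{ even}).\tag{11}$$

The corrections are $O(\Lambda^2/b)$ in the values and $O(\Lambda/b)$ in the derivatives. The linear map to $(A_1,A_2)$ has determinant $-q^3/Q^2$. So every $u\in B$ is realized by a $\pm J$ distribution, and solving $A_1\simeq A_2\simeq\Lambda$ gives (8).

*Corrections to the Gaussian flow.* For $u\in B$ and even $j$, consider the large-$b$ limits of $g_j/\Lambda$ and of the value of $A_j/\Lambda$ in (11). Both equal one at $j=2$, increase strictly with $j$, and are unbounded. Fix $c\in(0,1/2)$ and an even $k$ so that both exceed $1+4c$ at $j=4$ and exceed $6$ at $j=k$.

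Let $\mathcal C$ be the convex set of distributions with $u\in B$ and

$$A_4\ge(1+3c)\Lambda,\qquad A_k\ge5\Lambda,\qquad [\,|K|\,]\le b .\tag{12}$$

It contains the $\pm J$ distributions just described. Each error term below is at most $b^{-c}$ times a power of $\Lambda$, and so is smaller than $\epsilon=b^{-c/2}$.

Choose $\eta>0$ such that $\kappa$ is analytic, with $|\kappa|\le1$, for complex $|\tau|\le2\eta$. Let $s$ be a product of $b$ or $b-1$ independent $t$'s drawn from $\rho\in\mathcal C$. The Cauchy–Schwarz and Markov inequalities give

$$[\,|s|^3]\le(m_2m_4)^{(b-1)/2}\le b^{-1-c},\qquad \mathrm{Prob}(|s|>\eta)\le\eta^{-k}m_k^{b-1}\le b^{-4}.$$

We claim that for fixed $j$ and complex $|v|\le1$,

$$b\,[1-t(K'+v)^j]=b\,[1-t(Y+v)^j]+O(\epsilon),\tag{13}$$

and that the same holds if $K'$ is a sum of only $b-1$ branches.

To prove this, set to zero every branch with $|\tau|>\eta$. This changes the left side by $O(b^{-2})$. The truncated branch coupling $\bar\kappa$ satisfies

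$$b[\bar\kappa]=\mu+O(b^{-c}),\qquad b[\bar\kappa^2]=\sigma^2+O(b^{-c}),\qquad b[|\bar\kappa|^3]=O(b^{-c}).$$

The function $h(K)=1-t(K+v)^j$ is analytic for $|\mathrm{Im}\,K|\le1/2$, where it is bounded by $C\min(1,e^{-\mathrm{Re}\,K})$. On the line $z=a+iy$ its transform $\hat h(z)=\int h\,e^{zK}dK$ is therefore $O(e^{-|y|/2})$, and

$$[h(K')]=\frac1{2\pi}\int\hat h(z)\,[e^{-zK'}]\,dy .$$

For $|y|\le\Lambda^2$, Taylor expansion of each branch gives

$$[e^{-zK'}]=[e^{-zY}]\,\big(1+O(\Lambda^6b^{-c})\big),\qquad |[e^{-zY}]|\le e^{-\zeta}.$$

For larger $|y|$ both averages are bounded by their values at $y=0$, hence by $2e^{-\zeta}$, and $\hat h$ is smaller than any power of $b$. Since $be^{-\zeta}=O(\Lambda^{3/2})$, Eq. (13) follows.

In particular $u(R\rho)=G(u(\rho))+O(\epsilon)$, and $R\rho$ obeys the first two conditions in (12). It also obeys the third, because (6) gives

$$[|K'|]\le Cb\,m_2^{b/2}+b^{-3}[|K|]=O(\sqrt{b\Lambda}\,).$$

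An orbit can thus leave $\mathcal C$ only if $u$ leaves $B$.

*Linear flow.* The map $t(K)$ sends the strip $|\mathrm{Im}\,K|<\pi/2$ onto the open disc $D$ with diameter $(-1/Q,1)$. Multiplication by a real $s\in(-1/Q,1)$ maps $D$ into itself. For bounded analytic functions on $D$, taken modulo constants, define

$$\|f\|=\inf_{f_0\in\mathbb C}\ \sup_{t\in D}\frac{|f(t)-f_0|}{|1-t|+1/b},\qquad d(\rho,\tilde\rho)=b\sup_{\|f\|\le1}\Big|\int f\,d(\rho-\tilde\rho)\Big| .\tag{14}$$

Then $|u-\tilde u|\le Cd(\rho,\tilde\rho)$. The set $\mathcal C$ is weakly compact by (12), and $d$ is weakly lower semicontinuous, so $\mathcal C$ is complete.

The map $R$ is multilinear in the distributions of the $b^2$ bonds. A variation $\delta\rho$ therefore changes $\int f\,dR\rho$ at first order by $\int \mathcal Lf\,d\delta\rho$, where

$$\mathcal Lf(t)=b^2\,[F(\kappa(ts))],\qquad F(v)=[f(t(K^\circ+v))].$$

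Here $s$ is the product over the other $b-1$ bonds of a branch, and $K^\circ$ is the sum of the other $b-1$ branches.

Let $\|f\|\le1$, with the constant $f_0$ subtracted. For $|v|\le1$ we have $|1-t(K^\circ+v)|\le C(1-t(K^\circ))$, so (13) gives $F(v)=O(\Lambda/b)$. We split the average over $s$ in two.

- For $|s|\le\eta$ we expand $F(\kappa(ts))$ to second order in $ts$. The remainder contributes a function that is analytic for $|t|<3/2$ and of size $b^2(\Lambda/b)[|s|^3]=O(\Lambda b^{-c})$. By Cauchy's estimate its norm is of the same order.
- The event $|s|>\eta$ contributes a function of size $O(b^{-2})$ on $D$, and hence of norm $O(1/b)$.

Up to a constant and an error of norm $O(\epsilon)$, we thus have

$$\mathcal Lf=b^2q\,m_1^{b-1}F'(0)\,t+\tfrac12b^2m_2^{b-1}\big(q^2F''(0)-q(q-2)F'(0)\big)t^2 .\tag{15}$$

Both coefficients are $O(\Lambda^2)$. In terms of the variations of $\mu$ and $\sigma^2$ given by (9), Eq. (15) says that $b\int f\,dR\rho$ changes by $bF'(0)\,\delta\mu+\frac12bF''(0)\,\delta\sigma^2$, with an error of the same order as before.

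For $f=1-t^j$, Eq. (13) and Cauchy's formula identify these two coefficients with $\partial g_j/\partial\mu$ and $\partial g_j/\partial\sigma^2$, up to $O(\epsilon)$. Integrating along the segment between $\rho,\tilde\rho\in\mathcal C$ gives

$$\begin{aligned}&u(R\rho)-u(R\tilde\rho)=J\,(u-\tilde u)+e,\qquad |e|\le\epsilon\,d(\rho,\tilde\rho),\\ &d(R\rho,R\tilde\rho)\le C\Lambda^2|u-\tilde u|+\epsilon\,d(\rho,\tilde\rho).\end{aligned}\tag{16}$$

The matrix $J$ is an average of Jacobians and so has the form (10). In particular $\|J^{-1}\|=O(1/\Lambda)$.

*Bicritical fixed point.* We now apply the standard graph transform. Call a pair *separated* if $|u-\tilde u|\ge\epsilon\,d(\rho,\tilde\rho)$. By (16), a separated pair remains separated and $|u-\tilde u|$ at least doubles. For any other pair $d$ is at least halved. Since $B$ is bounded, two orbits that stay in $\mathcal C$ forever approach each other geometrically.

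Call a family $\rho_u\in\mathcal C$, $u\in B$, a *sheet* if $u(\rho_u)=u$ and all its pairs are separated. The $\pm J$ distributions form a sheet. Indeed, for $\|f\|\le1$ the integral $(1-p)f(t(\beta))+pf(t(-\beta))$ has $p$-derivative $O(1)$ and, by Cauchy's estimate, $\beta$-derivative $O(\Lambda/b)$. With (11) this gives $d\le C|u-\tilde u|$.

Given a sheet and a point $u'\in B$, consider

$$u\mapsto u-J_0^{-1}\big(u(R\rho_u)-u'\big),\qquad J_0=\mathrm{diag}(\Lambda^2,\Lambda)\,M .$$

By (16) its Lipschitz constant is $o(1)$, and it moves the center of $B$ by $O(\Lambda^{-5/2})$. It is thus a contraction of $B$, and its fixed point $\psi(u')$ solves $u(R\rho_{\psi(u')})=u'$. The distributions $R\rho_{\psi(u')}$ form a new sheet, and $\psi$ at least halves distances.

Starting from the $\pm J$ sheet we obtain maps $\psi_0,\psi_1,\dots$. The nested compact sets $\psi_0\cdots\psi_n(B)$ shrink to a single point $(p_N,\beta_N)$, whose orbit never leaves $\mathcal C$. Comparing this orbit with the same orbit shifted by one step shows that it is a Cauchy sequence. Its limit $\rho^\star\in\mathcal C$ is a fixed point.

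This fixed point is frustrated. If all its couplings were nonnegative, then $t^2-t^4\le2t(1-t)$ would give $A_4-A_2\le2\alpha=O(1)$, contradicting (12).

At $\rho^\star$, Eq. (15) expresses $\mathcal L$ as an operator of rank two and norm $O(\Lambda^2)$, plus a perturbation of norm $O(\epsilon)$. On the span of $1-t$ and $1-t^2$ the rank-two part acts as the transpose of $\partial(g_1,g_2)/\partial(A_1,A_2)$, up to $O(\epsilon)$. Its resolvent is therefore bounded by a power of $\Lambda$ outside the disc $|z|<1/2$ and unit discs about its two nonzero eigenvalues. The perturbation cannot move spectrum across the boundaries of these discs, which proves (7).

*Phase boundary.* It remains to find ferromagnetic points arbitrarily close to $(p_N,\beta_N)$. Suppose that

$$\mathrm{Prob}\big(K\notin[y,2y]\big)\le b^{-2}\quad\text{for some }y\ge\Lambda^{3/2}.\tag{17}$$

With probability at least $1-1/b$, all bonds of a branch lie in this interval, and then $\kappa(\tau)\ge y-\ln(qb)$. By (6), $|\kappa(\tau)|\le2y$ except with probability $b^{-2b}$. The branch coupling truncated at $2y$ thus has mean at least $y/2$. Hoeffding's inequality then shows that $K'$ obeys (17) with some $y'\ge by/3$. So (17) implies ferromagnetism.

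Now take the point $u=u^\star-(\Lambda^{-7/4},0)$ on the $n$th sheet. By (10) its image has $A^\star-A\simeq\Lambda^{1/4}$ and $\alpha=\alpha^\star+o(1)$, and it satisfies (12). In the next step the moment estimates for $\bar\kappa$ still hold, now with $\sigma^2\ge\Lambda^2$ and $\mu\simeq\sigma^2/q$. Bernstein's inequality gives (17) with $y=2\mu/3$.

The $\pm J$ points that lead to this $u$ converge to $(p_N,\beta_N)$ as $n\to\infty$. That point is not itself ferromagnetic, so it lies on the boundary. This completes the proof of Result 2.

For $q\ge3$, the Ising model on the same lattice cannot order at the concentration $p_N$. On its Nishimori line $m_1=m_2$ at every step. Truncating the branches at $|\tau|\le1/2$ gives $m_2'\le C(\omega+\omega^2)$, with $\omega=bm_2^b$. Initially $\omega=b(1-2p_N)^{2b}\le b^{-7/9+o(1)}$, so $m_2\to0$. Nishimori's inequality [1] bounds $|[t]|$ at any temperature by $[|t|]$ on the Nishimori line, and so excludes Ising order at every temperature.

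*Zero temperature.* Let $\Delta E$ be the ground-state energy with unequal terminals minus that with equal terminals, in units where $J_{ij}=\pm1$.

On the hierarchical lattice with $q\ge3$, a branch contributes nothing if two of its bonds are nonpositive. In the first step a branch gives $+1$ with probability $x^b$, gives $-1$ with probability $bpx^{b-1}$, and gives zero otherwise. For $p\ge1/(b+1)$ it follows that $\mathrm{Prob}(\Delta E>0)\le1/2$.

If this probability is $\omega\le1/2$ at some step, then at the next step $\mathrm{Prob}(\Delta E\ne0)\le b^2\omega^{b-1}\le\omega/2$. Hence $\Delta E\to0$ in probability. The ground-state stiffness thus disappears at a concentration smaller than $p_N$ by a factor of at least order $\ln b$, in line with the reentrance seen numerically for $b=3$ [4].

On the square lattice there is a different exact statement.

**Result 3.** *On an $L\times L$ square with two opposite sides as terminals, $\Delta E$ is the same for all $q\ge4$, sample by sample. With probability tending to one as $L\to\infty$, it vanishes if $x<1/2$ and is at least $(L-1)/2$ if $x$ is close enough to $1$.*

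The first part rests on an observation familiar in planar correlation clustering [14]. Take a configuration with any number of spin values. Identify the terminals if they are required to be equal, and otherwise join them by an extra edge. Contract every bond whose two spins are equal. The resulting graph is planar and has no loops, so it can be properly colored with four colors [15]. The recolored configuration has the same set of equal-spin bonds, and hence the same energy. Both ground-state energies are therefore independent of $q\ge4$, and we may use unlimited spin values in what follows.

Giving a separate value to each cluster of satisfied ferromagnetic bonds never raises the energy. For $x<1/2$ the ferromagnetic bonds form a subcritical percolation [16]. With high probability the clusters of the two terminals are then distinct and nonadjacent. They can be given equal or unequal values at no cost, so $\Delta E=0$.

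For $x$ near $1$, draw the unequal-spin bonds of the unequal-terminal ground state on the dual lattice. Erasing a connected component $\Gamma$ leaves an allowed configuration and lowers the energy by $\sum_\Gamma J_{ij}$. Erasing all components that separate the terminals makes the terminals equal. There is at least one such component, and each has $n\ge L-1$ bonds. There are at most $LC^n$ possible components with $n$ bonds, and each has $\sum_\Gamma J_{ij}<n/2$ with probability at most $(2p^{1/4})^n$. Summing over $n$ for small $p$ completes the proof.

The critical concentration at $Z$, its stiffness exponent $\theta$ and its correlation length exponent are all determined by the distribution of $\Delta E$. They are therefore identical for all $q\ge4$.

These results refine the flow diagram of Ref. [2] in two ways. First, although $N$ plays the role of a Nishimori point, it is a different fixed point. On the hierarchical lattices this is unconditional, by Results 1 and 2 together. On the square lattice it holds provided that $N$ is at finite temperature, as the numerical work indicates. The distinction concerns the joint distribution of the twisted free energies and can be tested with Eq. (4). We have not shown that any particular exponent differs between the $\pm J$ model and the gauge glass.

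Second, the close agreement between $q=2$ and $q=3$ found in Ref. [2] is not a general property of two-dimensional $\pm J$ models. For large $b$ the second eigenvalue at $N$ for $q=3$ is $3/4$ of the Ising value, and the bicritical concentration of negative bonds is $16/9$ of the Ising value. These ratios belong to the large-cell limit and are not estimates for the square lattice. Exact independence of $q$ does occur, at zero temperature and for $q\ge4$. Proving that $S$ and $N$ exist on the square lattice remains open.

**References**

[1] H. Nishimori, Prog. Theor. Phys. **66**, 1169 (1981); P. Le Doussal and A. B. Harris, Phys. Rev. Lett. **61**, 625 (1988).

[2] E. S. Sørensen, M. J. P. Gingras and D. A. Huse, Europhys. Lett. **44**, 504 (1998).

[3] A. W. W. Ludwig, Nucl. Phys. B **285**, 97 (1987); Vl. Dotsenko, M. Picco and P. Pujol, Nucl. Phys. B **455**, 701 (1995).

[4] M. J. P. Gingras and E. S. Sørensen, cond-mat/9802003.

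[5] J.-Ch. Anglès d'Auriac and F. Iglói, arXiv:1211.5979.

[6] G. Delfino and N. Lamsen, arXiv:1909.04445.

[7] H. Nishimori and M. J. Stephen, Phys. Rev. B **27**, 5644 (1983).

[8] J. L. Jacobsen and M. Picco, cond-mat/0105587; see also A. Honecker, J. L. Jacobsen, M. Picco and P. Pujol, cond-mat/0112069.

[9] R. A. Patil, M. Pütz, R. Mukherjee, G.-Y. Zhu, S. Trebst and A. W. W. Ludwig, arXiv:2608.20268.

[10] S. O. Kamphorst, as described in Sec. 1.1 of Y. R. Pei, arXiv:2609.38220.

[11] P. Collet and J.-P. Eckmann, Commun. Math. Phys. **93**, 379 (1984).

[12] F. Merz and J. T. Chalker, cond-mat/0201137.

[13] A. N. Berker and S. Ostlund, J. Phys. C **12**, 4961 (1979).

[14] J. Yarkony, A. T. Ihler and C. C. Fowlkes, arXiv:1208.0378.

[15] N. Robertson, D. Sanders, P. Seymour and R. Thomas, J. Combin. Theory Ser. B **70**, 2 (1997).

[16] H. Kesten, Commun. Math. Phys. **74**, 41 (1980).
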